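\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Krein Strings in the Plane:\\ when the boundary trace determines the diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
By Krein's correspondence, a layered diffusion is determined by its Dirichlet-to-Neumann map. We study this question for reversible planar diffusions with no symmetry and no ellipticity. In natural scale they are described by convex functions $\Phi$. We prove that the Dirichlet-to-Neumann map determines $\Phi$, among all convex functions, if $\nabla\Phi$ or its inverse has a modulus of continuity $\omega$ with $\int_0\dd t/\sqrt{t\omega(t)}=\infty$. For every other modulus we construct a counterexample. In particular, uniqueness holds in $C^{1,1}$ and fails in $\bigcap_{\alpha<1}C^{1,\alpha}$.
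\end{abstract}
\noindent{\large KEY WORDS}\hspace{0.2cm}
Krein strings, Calder\'on problem, trace process, linearised Monge--Amp\`ere equation

\section{Introduction}
The starting point of this paper is the extension technique of Kwa\'snicki \&\ Mucha \cite{KM} and Assing \&\ Herman \cite{AH}. There, a Krein string $\hat m$ and a diffusion operator $\mathcal L$ are combined into the equation $\hat m(\dd y)\,\mathcal Lu+\partial_y^2u=0$. Its Dirichlet-to-Neumann map is $-\psi(-\mathcal L)$, with $\psi$ a complete Bernstein function, and this operator generates the boundary trace of the associated diffusion. The technique rests on Krein's correspondence, by which $\psi$ determines $\hat m$, however singular or degenerate $\hat m$ may be \cite{dB,KW}.

We ask whether the trace still determines a reversible planar diffusion when the layered structure is dropped. If both coordinates are harmonic, the conductivity of the diffusion is the cofactor matrix of the Hessian of a convex function $\Phi$, which takes over the role of the string.

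Our main theorem gives the exact regularity threshold. If $\nabla\Phi$, or its inverse, has a modulus of continuity $\omega$ such that
\begin{equation}\label{osgood}
\int_0^1\frac{\dd t}{\sqrt{t\,\omega(t)}}=\infty,
\end{equation}
then the trace determines $\Phi$. No ellipticity is assumed, and the competing conductivity may be any divergence-free matrix of finite measures. If \eqref{osgood} fails, there are two different convex functions with the same trace whose gradients \emph{and} inverse gradients have modulus $\omega$. For $\omega(t)=t\log^\gamma(1/t)$, uniqueness thus holds precisely when $\gamma\le2$.

A second theorem needs no modulus. It shows that, for a large class of strings, the usual extension of $\psi(-\partial_\theta^2)$ from the circle is the only planar one, even among extensions without rotational symmetry.

Section 2 contains the statements, Section 3 the proofs, Section 4 a discussion of the conditions, and the Appendix three reduction lemmas. We first describe earlier work.

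The question is Calder\'on's inverse problem for measure-valued conductivities. For uniformly elliptic conductivities in the plane, uniqueness up to a change of variables is due to Sylvester \cite{Sy} and Nachman \cite{Na} in the smooth case. The measurable case is due to Astala \&\ P\"aiv\"arinta \cite{AP} and Astala, P\"aiv\"arinta \&\ Lassas \cite{APL}, and Harrach \cite{Ha} has recently treated local data for scalar conductivities. The closest work is \cite{ALP}. It proves uniqueness when both conductivities and their inverses satisfy integrability conditions of exponential type, and it obtains counterexamples from singular changes of variables. For finite planar networks, uniqueness fails because of the star-triangle transformation \cite{CGV,CIM}. Krein's correspondence for non-reversible layered diffusions is due to Kwa\'snicki \cite{K}.

Harmonic coordinates remove the freedom to change variables, see Alessandrini \&\ Cabib \cite{AC} and also \cite{UZ}. Desbrun, Donaldson \&\ Owhadi \cite{DDO} proposed convex functions as the natural unknowns in Calder\'on's problem. Convex functions also describe the limits of planar networks \cite{BCLR}. These works concern uniformly elliptic conductivities or limits.

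Our uniqueness proof uses locally injective solutions modelled on Nevanlinna's functions $\int_0^ze^{-\zeta^N}\dd\zeta$, see \cite{Ne}. Localising at a critical point of a holomorphic phase is Bukhgeim's idea \cite{Bu}. Here stationary phase is replaced by a length--area estimate. The conclusion combines Minty's monotonicity trick \cite{Mi} with the fact that the determinant is a null Lagrangian, as in \cite{Sv}. The counterexample uses the negative half of M\"untz's theorem, whose positive half has been applied to warped products, for example in \cite{DKN}.

\section{Results}
We identify $\R^2$ with $\C$, write $J$ for the rotation by $\pi/2$, and write $B$ for the open unit disc. The setting has four parts.

First, let $\Omega$ be a bounded open convex set. A \emph{planar string} on $\Omega$ is a convex function $\Phi:\Omega\to\R$ for which the measure $\Delta\Phi$ is finite. Its conductivity is
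\[
\sigma_\Phi=\begin{pmatrix}\partial_{22}\Phi&-\partial_{12}\Phi\\-\partial_{12}\Phi&\partial_{11}\Phi\end{pmatrix}.
\]
Every symmetric, non-negative, divergence-free matrix of finite measures has this form. For $w\in C^1(\R^2)$, and for $f$ the restriction of such a function to $\partial\Omega$, put
\[
\En_\Phi(w)=\int_\Omega\nabla w\cdot\sigma_\Phi\nabla w,
\qquad
Q_\Phi^\Omega(f)=\inf\{\En_\Phi(w):\ w\in C^1(\R^2),\ w|_{\partial\Omega}=f\}.
\]
In the elliptic case, the \emph{trace form} $Q^\Omega_\Phi$ is the quadratic form of the Dirichlet-to-Neumann map of $\operatorname{div}(\sigma_\Phi\nabla u)=0$, that is, the Dirichlet form of the boundary trace of the reflected diffusion. The proofs use only the definition above.

\begin{definition}
A planar string $\Phi$ is \emph{determinate} on $\Omega$ if every planar string $\Psi$ on $\Omega$ with $Q^\Omega_\Psi=Q^\Omega_\Phi$ differs from $\Phi$ by an affine function.
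\end{definition}

Second, a \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge t$. A convex function $\Phi$ on an open convex set is called
\[
\text{\emph{$\omega$-smooth} if }\ |p-p'|\le C\omega(|x-x'|),\qquad
\text{\emph{$\omega$-convex} if }\ |x-x'|\le C\omega(|p-p'|),
\]
for some $C$, all $x,x'$, and all subgradients $p\in\partial\Phi(x)$, $p'\in\partial\Phi(x')$. The function $\kappa(\delta)=\sqrt{\delta/\omega^{-1}(\delta)}\ge1$ is non-increasing. By Fubini's theorem,
\[
\int_0^1\frac{\dd\delta}{\delta\kappa(\delta)}=\int_0^{\omega^{-1}(1)}t^{-1/2}\big(\omega(t)^{-1/2}-1\big)\,\dd t .
\]
Hence, for each $\theta\in(0,1)$,
\begin{equation}\label{sum}
\text{\eqref{osgood} holds if and only if }\ \sum_{j\ge0}1/\kappa(\theta^j)=\infty .
\end{equation}

Third, a \emph{smooth string} is a function $\Phi\in C^\infty(\R^2)$ with positive definite Hessian and with $\nabla\Phi(x)=x$ for $|x|\ge3/4$. Then $\nabla\Phi$ is a diffeomorphism which preserves every centred disc of radius at least $3/4$, and the Legendre transform $\Phi^*$ is a smooth string too. A smooth map $F=u+iv$ is \emph{$\Phi$-holomorphic} if $\nabla v=J\sigma_\Phi\nabla u$. Such a map is holomorphic for $|x|>3/4$.

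Let $\mathcal A=\{5/6\le|x|\le1\}$, and fix $\eta\in C_c^\infty(B)$ with $\eta=1$ for $|x|\le6/7$. The Appendix reduces the equality of two trace forms to the following situation.

\begin{assumption}\label{ass}
The smooth strings $\Phi_k,\Psi_k$ converge locally uniformly to $\Phi,\Psi$. For each $k$ there is a real-linear map $F\mapsto F^\sharp$, from $\Phi_k$-holomorphic to $\Psi_k$-holomorphic maps on $\overline B$, such that
\[
\|F^\sharp-F\|_{C^1(\mathcal A)}\le\varepsilon_k\sup\nolimits_{\overline B}|F|,\qquad\varepsilon_k\to0 .
\]
We then write $\tilde F=F+\eta\,(F^\sharp-F)$.
\end{assumption}

For an integer $N\ge3$, let $E(z)=c_N\int_0^ze^{-\zeta^N}\dd\zeta$, where $c_N>0$ is chosen so that $E(+\infty)=1$.

\begin{lemma}\label{transfer}
Let Assumption \ref{ass} hold, and fix $N\ge3$ and $t\ge1$. For all large $k$ and every $a\in B$, there are diffeomorphisms $\varphi,\tilde\varphi$ of the plane such that
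\begin{itemize}
\item[(a)] $F=E(t\varphi)$ is $\Phi_k$-holomorphic, and $\varphi(a)=0$;
\item[(b)] $|\varphi|\le4$ on $\overline B$, $|\varphi(x)-x|\le5$ everywhere, and $|\varphi'|\ge c$ on $\mathcal A$, with $c>0$ absolute;
\item[(c)] $\tilde F=E(t\tilde\varphi)$, and $\tilde\varphi=\varphi$ outside $B$.
\end{itemize}
\end{lemma}

The next lemma says that these solutions localise as $t\to\infty$.

\begin{lemma}\label{conc}
Let smooth strings $\Phi_k$ converge locally uniformly to $\Phi$. Suppose that either
\begin{itemize}
\item[(O)] \eqref{osgood} holds, and the $\Phi_k$ are $\omega$-smooth on $\R^2$ with a common constant; or
\item[(R)] the $\Phi_k$ are radial, and $\Phi\in C^1$.
\end{itemize}
Fix $b\in B\setminus\{0\}$, $N\ge3$ and $Z,\varepsilon>0$. Then there is $t\ge1$ such that, for all large $k$ and every diffeomorphism $\varphi$ satisfying (a) and (b) with $a=\nabla\Phi_k^*(b)$,
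\[
\big|\nabla\Phi_k(\varphi^{-1}(z/t))-b\big|\le\varepsilon\qquad\text{for }|z|\le Z .
\]
\end{lemma}

Fourth, we describe the layered strings. Let $K$ be the closed unit ball of a norm $\|\cdot\|$, strictly convex and with $C^1$ boundary. Parametrise $\partial K$ anticlockwise by arc length as $c(s)$, write $c'=e^{i\alpha}$, and put $h=\det(c,c')>0$. Let $\mathcal L$ be the diffusion operator on $\partial K$ with Dirichlet form $\int f'(s)^2\,\dd s/h$ and speed measure $\dd\alpha/h^2$. This is the Hilbert--Brunn--Minkowski operator of $K$, see \cite{KoM}. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\mathcal L$. One of them equals $1$, because $\dd(c'/h)=-c\,\dd\alpha/h^2$.

For a non-decreasing function $\rho\ge0$, put $\Phi_\rho(x)=\int_1^{\|x\|}\rho(r)\,\dd r$. We will see that, in the coordinates $x=rc(s)$,
\begin{equation}\label{polar}
\En_{\Phi_\rho}(w)=\iint(\partial_rw)^2\,\rho(r)\,\dd r\,\frac{\dd\alpha}{h^2}+\iint(\partial_sw)^2\,\frac{\dd\rho(r)}{r}\,\frac{\dd s}{h}\,.
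\end{equation}
For $\rho=\mathrm{id}$ and $y=-\log r$, this is the energy of $\mathcal L+\partial_y^2$, the classical extension of $\sqrt{-\mathcal L}$.

\begin{lemma}\label{muntz}
If $\sum_{n\ge1}\lambda_n^{-1/2}<\infty$, there is a bi-Lipschitz homeomorphism $\rho\ne\mathrm{id}$ of $[0,\infty)$, equal to the identity on $[1,\infty)$, such that $\Phi_\rho$ and $\Phi_{\mathrm{id}}$ have the same trace form on the interior of $K$.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded open convex set and $\omega$ a modulus. The following are equivalent.
\begin{itemize}
\item[(i)] $\int_0^1\dd t/\sqrt{t\,\omega(t)}=\infty$.
\item[(ii)] Every convex function which is $\omega$-smooth or $\omega$-convex in a neighbourhood of $\overline\Omega$ is determinate on $\Omega$.
\item[(iii)] If $\Phi$ and $\Psi$ are each both $\omega$-smooth and $\omega$-convex in a neighbourhood of $\overline\Omega$, and $Q_\Phi^\Omega=Q_\Psi^\Omega$, then $\Phi-\Psi$ is affine on $\Omega$.
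\end{itemize}
\end{theorem}

\begin{theorem}\label{radial}
A radial convex function on $\R^2$ which is strictly convex, or of class $C^1$, is determinate on every bounded open convex set.
\end{theorem}

\begin{remark}
Let $\hat m$ be a non-trivial Krein string without an atom at zero. Let $r(y)$ be the decreasing solution of $r''=r\,\hat m$ with $r(0)=1$, denoted $\phi(1,y)$ in \cite{AH}. Define $\rho(r(y))=-r'(y)$, with $\rho=0$ below the range of $r$, and continue $\rho$ linearly beyond $1$. For the Euclidean norm, \eqref{polar} becomes
\[
\iint(\partial_yw)^2\,\dd y\,\dd s+\iint(\partial_sw)^2\,\hat m(\dd y)\,\dd s ,
\]
the energy of the extension problem of \cite{KM,AH} on the circle. The function $\Phi_\rho$ is $C^1$ if $\hat m$ is finite and continuous on $[0,\infty)$. It is strictly convex if $\hat m$ is strictly increasing with infinite total mass. In both cases, no other planar string has the same trace.
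\end{remark}

\section{Proofs}
Let $F=u+iv$ be $\Phi$-holomorphic for a smooth string $\Phi$, and write $p=\nabla\Phi$, $H=\nabla^2\Phi$ and $\sigma=\sigma_\Phi=(\det H)H^{-1}$. Since $J\sigma=HJ$, we have $\nabla v=HJ\nabla u$, and
\[
\dd u\wedge\dd v=\nabla u\cdot\sigma\nabla u\,\dd x=J\nabla u\cdot HJ\nabla u\,\dd x .
\]
The maps $x_1+ip_2$ and $x_2-ip_1$ are $\Phi$-holomorphic. By symmetry of $\sigma$, the forms $p_2\,\dd u+x_1\,\dd v$ and $-p_1\,\dd u+x_2\,\dd v$ are therefore closed. In other words,
\begin{equation}\label{closed}
M(x,p)\,\dd F\ \text{ is closed, where }\ M(x,p)=\begin{pmatrix}p_2&x_1\\-p_1&x_2\end{pmatrix},\qquad\det M(x,p)=x\cdot p .
\end{equation}
We also use the Hartman--Wintner theorem \cite{HW}: if $F$ is not constant, the zeros of $\nabla u$ are isolated and of negative index, and $F$ is not injective near any of them.

\begin{proof}[Proof of \textbf{Lemma \ref{transfer}}]
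Being $\Phi_k$-holomorphic is equivalent to an equation $F_{\bar x}=\beta_1F_x+\beta_2\overline{F_x}$, where $\sup(|\beta_1|+|\beta_2|)<1$ and $\beta_1=\beta_2=0$ for $|x|\ge3/4$, see \cite[Section 16.1]{AIM}. Put $E_s(z)=E(sz)/s$ for $0<s\le t$, and $E_0(z)=c_Nz$. No $E_s$ has a critical point.

Let $\mathcal K=\{\psi\in C(\overline B,\C):|\psi|\le4\}$. For $\psi\in\mathcal K$, consider
\[
\varphi_{\bar x}=\beta_1\varphi_x+\beta_2\,\frac{\overline{E_s'(\psi)}}{E_s'(\psi)}\,\overline{\varphi_x},\qquad\varphi(x)=x+O(1)\text{ at }\infty,\qquad\varphi(a)=0 .
\]
Write $\varphi_x=1+S\varphi_{\bar x}$, with $S$ the Beurling transform. The equation is then a contraction for $\varphi_{\bar x}$ in $L^q$, for some $q>2$ depending only on $k$. So it has a unique solution, and the map $(s,\psi)\mapsto\varphi|_{\overline B}$ is continuous with relatively compact range. Up to a constant, $\varphi$ is the principal solution of a Beltrami equation, hence a homeomorphism of the plane \cite[Chapter 5]{AIM}.

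As $\varphi$ is univalent for $|x|>3/4$, the classical estimates for univalent functions give $\diam\varphi(\overline B)\le4$ and $|\varphi'|\ge c$ on $\mathcal A$. Together with $\varphi(a)=0$, and the maximum principle for $\varphi(x)-x$ outside $B$, this proves (b). In particular $\varphi|_{\overline B}\in\mathcal K$.

We apply the Leray--Schauder--Browder theorem \cite{Br}. It states that, for a continuous map $[0,t]\times\mathcal K\to\mathcal K$ with relatively compact range, the set of fixed points $(s,\varphi)$ contains a compact connected set $\mathcal C$ which meets both $s=0$ and $s=t$. For $(s,\varphi)\in\mathcal C$, the map $F=E_s(\varphi)$ is smooth by elliptic regularity, $\Phi_k$-holomorphic, and locally injective. So $\nabla u\ne0$, and $\varphi$ is a diffeomorphism. Taking $s=t$ gives (a).

On $\mathcal C$ we have $\sup_{\overline B}|F|\le C$ and $\inf_{\mathcal A}|F'|\ge1/C$, with $C$ depending only on $N$ and $t$. Let $k$ be large. Then $\tilde F$ has positive Jacobian on $\mathcal A$. Moreover, $\nabla\operatorname{Re}F^\sharp$ has the same winding number on $\partial B$ as $\nabla u$, namely zero. So $F^\sharp$ has no critical point, and $\tilde F$ is a local diffeomorphism of the plane.

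Call $(s,\varphi)\in\mathcal C$ \emph{good} if $\tilde F=E_s(\tilde\varphi)$ for a continuous $\tilde\varphi$ which equals $\varphi$ outside $B$. Such a $\tilde\varphi$ is a proper local diffeomorphism of the plane, hence a diffeomorphism, and $\tilde\varphi(\overline B)=\varphi(\overline B)\subseteq\{|z|\le4\}$. All points with $s=0$ are good.

There are $\delta,\delta'>0$ such that, for $s\in[0,t]$ and $|z|\le4$, the map $E_s$ is injective on the $\delta$-disc about $z$, and the image of that disc contains the $\delta'$-disc about $E_s(z)$. For fixed $k$, the map $(s,\varphi)\mapsto\tilde F|_{\overline B}$ is uniformly continuous on $\mathcal C$, by Assumption \ref{ass} and the maximum principle.

Now let $(s,\varphi)$ be good, and let $(s_1,\varphi_1)\in\mathcal C$ be close to it. For $x\in\overline B$, define $\tilde\varphi_1(x)$ as the solution of $E_{s_1}(z)=\tilde F_1(x)$ within distance $\delta$ of $\tilde\varphi(x)$. This function is continuous, and equals $\varphi_1$ on $\partial B$ by uniqueness. So $(s_1,\varphi_1)$ is good. The required closeness does not depend on $(s,\varphi)$, and $\mathcal C$ is connected, so all its points are good. This proves (c).
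\end{proof}

\begin{proof}[Proof of \textbf{Lemma \ref{conc}}]
Put $X(z)=\varphi^{-1}(z/t)$ and $P=\nabla\Phi_k\circ X$. Both are homeomorphisms of the plane, bounded by $6$ on $\{|z|\le t\}$, and $P(0)=b$. The functions $u+iv=E(z)$ are local coordinates. Note that $\int_{|x|\le6}\Delta\Phi_k\,\dd x=72\pi$. Constants below do not depend on $k$, $t$ or $\varphi$.

\emph{Step 1: rectangles.} For a smooth function $g$ of $x$,
\[
\partial_ug=\frac{\nabla g\cdot\sigma\nabla u}{\nabla u\cdot\sigma\nabla u},\qquad
\partial_vg=\frac{\nabla g\cdot J\nabla u}{J\nabla u\cdot HJ\nabla u}.
\]
The Cauchy--Schwarz inequality, with $\nabla p_i=He_i$ in the second case, gives
\begin{equation}\label{energy}
(\partial_ug)^2\,\dd u\,\dd v\le\nabla g\cdot\sigma\nabla g\,\dd x,\qquad|\partial_vp|^2\,\dd u\,\dd v\le\Delta\Phi_k\,\dd x .
\end{equation}
Let $\kappa\ge1$, and let $f:\R^2\to\R^2$ be smooth with $|f-\nabla\Phi_k|\le\delta$. Define a measure on the $z$-plane by
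\[
\nu(S)=\int_{X(S)}\Big(\kappa^{-2}\sum_{i=1}^2\nabla f_i\cdot\sigma\nabla f_i+\Delta\Phi_k\Big)\dd x .
\]
Let $\mathcal R$ be a rectangle in the coordinates $(u,v)$, with horizontal side $\ell/\kappa$ and vertical side $\ell$. Let $\frac12\mathcal R$ be the concentric rectangle of half the size. Then
\begin{equation}\label{cell}
\big(\diam P(\tfrac12\mathcal R)\big)^2\le C\big(\kappa\,\nu(\mathcal R\setminus\tfrac12\mathcal R)+\delta^2\big).
\end{equation}
Indeed, by \eqref{energy} and Fubini's theorem, the top and bottom quarters of $\mathcal R$ each contain a horizontal crossing on which $(\int|\partial_uf|\,\dd u)^2\le4\kappa\,\nu(\mathcal R\setminus\frac12\mathcal R)$. The left and right quarters contain vertical crossings with the same bound for $(\int|\partial_vp|\,\dd v)^2$. These four segments enclose $\frac12\mathcal R$, and $P$ is a homeomorphism.

\emph{Step 2: loops.} Let $A_R=\{R/4<|z|^N<4R\}$, with $R\ge R_0(N)$, and assume $\kappa\le R$. We claim that $A_R$ contains a compact connected set $\Gamma$ which separates its two boundary circles, and which is covered by at most $CR$ compact sets whose images under $P$ have diameters $d_i$ with
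\begin{equation}\label{loop}
\sum_id_i^2\le C\big(\kappa\,\nu(A_R)/R+R\delta^2\big).
\end{equation}

Put $w_j=e^{2\pi ij/N}$. On the sector $|\arg(z/w_j)|<4\pi/(3N)$, use the variable $\zeta=z^N$, with $|\arg\zeta|<4\pi/3$. The asymptotics of the incomplete gamma function give
\[
w_j-E(z)=w_j\,\frac{c_N}N\,\zeta^{1/N-1}e^{-\zeta}\,(1+O(1/\zeta)).
\]
So $-\log(w_j-E)=\zeta+O(\log|\zeta|)$, and Rouch\'e's theorem inverts this holomorphic function on smaller sectors. Let $T(u+iv)=\kappa u+iv$. Under $s\mapsto e^{-s}$, the map $T$ lifts to a homeomorphism of $\C$ which moves points by at most $\log\kappa+\pi$. Hence, on the region
\[
\mathcal D=\{R/3<|s|<3R,\ |\arg s|<5\pi/4\}
\]
of the logarithmic surface, there is a continuous injection $z_j$ into the $j$-th sector of $A_R$ with
\[
T\big(w_j-E(z_j(s))\big)=e^{-s},\qquad z_j(s)^N=s+O(\log R).
\]

Take the axis-parallel square with centre $e^{-s_0}$ and side $|e^{-s_0}|/2$. It corresponds to a rectangle as in Step 1. In the variable $s$, it lies within distance $1$ of $s_0$, and its half contains the disc of radius $1/10$ about $s_0$.

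Consider the arcs $\{|s|=R',\ |\arg s|\le6\pi/5\}$ with $R'\in[R,2R]$, and the segments $\{\arg s=\vartheta,\ R/2\le|s|\le5R/2\}$ with $\vartheta\in[\pi,\pi+1/10]$. Each family contains at least $R/C$ curves with disjoint $1$-neighbourhoods in $\mathcal D$. So each contains a curve whose $1$-neighbourhood is mapped by $z_j$ to a set of $\nu$-measure at most $C\nu(A_R)/R$.

Let $\Gamma$ be the union, over all $j$, of the images of these two curves. Cover each curve by at most $CR$ discs of radius $1/10$ with regularly spaced centres. Summing \eqref{cell} gives \eqref{loop}. Since $z_j(s)^N=s+O(\log R)$, the $j$-th segment crosses both the $j$-th and the $(j+1)$-th arc. So $\Gamma$ is connected and contains a closed curve winding once around the origin. This proves the claim.

Let $d=\diam P(\{|z|\le Z\})$. If $R/4\ge Z^N$, then $d\le\diam P(\Gamma)\le\sum d_i$, and so
\begin{equation}\label{diam}
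d^2\le C\big(\kappa\,\nu(A_R)+R^2\delta^2\big).
\end{equation}

\emph{Step 3: case (O).} Let $R_n=2^{12n}$ and $\kappa_n=\kappa(R_n^{-2})$. The annuli $A_n^*=\{R_n/64<|z|^N<64R_n\}$ are disjoint. Let $I_t$ be the set of $n\ge1$ with $R_n/64\ge\max(R_0,Z^N)$ and $64R_n\le t^N$. With $|\cdot|$ denoting area, put
\[
m_n=|P(A_n^*)|+\int_{X(A_n^*)}\Delta\Phi_k\,\dd x,\qquad\text{so that }\ \sum_{n\in I_t}m_n\le C .
\]
We show that
\begin{equation}\label{key}
d^2\le C\kappa_n\,(m_n+R_n^{-1/2}),\qquad n\in I_t .
\end{equation}
Since $d\le12$, we may assume $\kappa_n\le R_n^{1/2}$.

Take $\kappa=\kappa_n$, and let $f$ be the mollification of $\nabla\Phi_k$ at scale $\omega^{-1}(R_n^{-2})$. Then $|f-\nabla\Phi_k|\le\delta:=CR_n^{-2}$, and $Df$ is symmetric with $0\le Df\le C\kappa^2$. Therefore
\[
\kappa^{-2}\sum_i\nabla f_i\cdot\sigma\nabla f_i\,\dd x\le C\tr(\sigma Df)\,\dd x=C\operatorname{div}_pf\,\dd p ,
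\]
where $f$ is regarded as a function of $p$. The measure $\operatorname{div}_pf\,\dd p$ is non-negative. Since $|f-p|\le\delta$, the divergence theorem bounds its mass on any disc of radius $\delta$ by $4\pi\delta^2$. Averaging over such discs, and writing $S^\delta$ for the $\delta$-neighbourhood of $S$, we get
\begin{equation}\label{local}
\nu(S)\le C\,|P(S)^\delta|+\int_{X(S)}\Delta\Phi_k\,\dd x .
\end{equation}
In particular $\nu(A_n^*)\le C$.

Apply Step 2 in $A_{R_n/16}$ and $A_{16R_n}$, with this $f$ and $\kappa$, to obtain $\Gamma_-$ and $\Gamma_+$. By \eqref{loop},
\[
|P(\Gamma_\pm)^\delta|\le\pi\sum_i(d_i+\delta)^2\le CR_n^{-1/2}.
\]
Every path from $A_{R_n}$ to the complement of $A_n^*$ meets $\Gamma_-\cup\Gamma_+$. Thus
\[
P(A_{R_n})^\delta\subseteq P(A_n^*)\cup P(\Gamma_-)^\delta\cup P(\Gamma_+)^\delta .
\]
Now \eqref{local} gives $\nu(A_{R_n})\le C(m_n+R_n^{-1/2})$, and \eqref{diam} gives \eqref{key}.

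Dividing \eqref{key} by $\kappa_n$ and summing yields $d^2\sum_{n\in I_t}1/\kappa_n\le C$. By \eqref{sum}, $d\le\varepsilon$ for large $t$.

\emph{Step 4: case (R).} By rotation, assume $b=(b_1,0)$ with $b_1>0$. If the lemma fails, there are $t_n,k_n\to\infty$ and corresponding maps $X_n,P_n$ with $\sup_{|z|\le Z}|P_n-b|>\varepsilon$.

As $\Phi\in C^1$, the gradients $\nabla\Phi_k$ converge uniformly. So, for each $\delta>0$, one function $f$ serves in Step 1 for all large $k$. With $\kappa=1$ it gives $\nu(\{|z|\le t\})\le C_\delta$. Apply \eqref{cell} to $L$ concentric squares, each half the size of the previous one. The image of the half of the last square then has squared diameter at most $C(C_\delta/L+\delta^2)$. Hence the $P_n$ are locally equicontinuous.

Along a subsequence, $P_n\to P$ locally uniformly and $X_n\to X$ weakly-$*$ in $L^\infty_{\rm loc}$. Passing to the limit in the subgradient inequality for $X_n=\nabla\Phi_{k_n}^*(P_n)$ gives $X\in\partial\Phi^*(P)$. That is, $P=\nabla\Phi(X)$ almost everywhere.

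By radial symmetry, $\Theta_n=P_n/|P_n|=X_n/|X_n|$ wherever $P_n\ne0$. Fix $\delta>0$. On $U_n=\{|z|<t_n,\ |P_n|>\delta\}$, the function $|X_n|$ is bounded below, uniformly in large $n$, because $\nabla\Phi(0)=0$. By \eqref{energy} and conformal invariance, $\int_{U_n}|D\Theta_n|^2\le C_\delta$. Integrating in polar coordinates, we find circles $|z|=r_n\in[\sqrt{t_n},t_n)$ whose part in $U_n$ has an image under $\Theta_n$ of length tending to zero.

If $z\in U_n$ lies inside this circle, the ray $\{\lambda P_n(z):\lambda\ge1\}$ meets the image of the circle. So the length of $\Theta_n(U_n\cap\{|z|<r_n\})$ tends to zero as well. It follows that $P/|P|$ is constant on the component $V$ of $\{P\ne0\}$ which contains $0$.

Thus $P=(\hat p,0)$ and $X=(\hat x,0)$ on $V$. By \eqref{closed}, the forms $\hat x\,\dd v$ and $\hat p\,\dd u$ are closed. So, locally, $\hat x$ depends only on $v$, and $\hat p$ only on $u$. Since $P=\nabla\Phi(X)$, the map $P$ is locally constant on $V$. Hence $P=b$ on $V$, so $V$ is closed and $V=\C$. This is a contradiction.
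\end{proof}

\begin{proof}[Proof of \textbf{Lemma \ref{muntz}}]
We first verify \eqref{polar}. The coordinates $x=rc(s)$ are $C^1$ away from the origin, which carries no mass. The gradient $\nabla\Phi_\rho=-\rho(r)Jc'(s)/h(s)$ has bounded variation. Differentiating it shows that the Hessian is diagonal in the frame $(\partial_rx,\partial_sx)$, with entries $\dd\rho/\dd r$ and $r\rho h^{-1}\dd\alpha/\dd s$, understood as measures. Moreover,
\[
\dd x=rh\,\dd r\,\dd s,\qquad J\nabla w=(\partial_rw\,\partial_sx-\partial_sw\,\partial_rx)/(rh).
\]
Evaluating the Hessian on $J\nabla w$ gives \eqref{polar}.

Next we construct a second Krein string, using the Riccati equation familiar from layer stripping \cite{SWG}. Put $\mu_n=\sqrt{\lambda_n}$. By M\"untz's theorem, the powers $t^{\mu_n}$, $n\ge1$, are not complete in $L^2(0,1)$. Substituting $t=e^{-2\tau}$, we obtain a real $\beta\ne0$ in $L^1=L^1(0,\infty)$ with
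\[
\int_0^\infty e^{-2\mu_n\tau}\beta(\tau)\,\dd\tau=0,\qquad n\ge1 .
\]
Let $S_\tau$ be the right shift on $L^1$. For real $q\in L^1$, consider the equation
\[
W(y)=-q(y+\cdot)+\int_y^\infty q(y')\,S_{y'-y}\big(W(y')*W(y')\big)\,\dd y'
\]
in $C_b([0,\infty);L^1)$. Its last term is a bounded trilinear expression in $(q,W,W)$. So, for small $q$, there is a small solution $W$ depending smoothly on $q$, and the map $q\mapsto W(0)$ has derivative $-\mathrm{Id}$ at zero. By the inverse function theorem, there is $q\ne0$ such that $\|W\|\le1/2$ and $W(0)$ is a multiple of $\beta$.

For $\mu>0$, the function $g(y)=\int_0^\infty e^{-2\mu\tau}W(y)(\tau)\,\dd\tau$ satisfies $|g|\le1/2$ and $g'=2\mu g+q(1-g^2)$. Put
\[
\gamma(y)=\exp\Big(2\int_0^yq\Big),\qquad\varpi_\mu=\mu\,\frac{1-g}{1+g}\in[\mu/3,3\mu],\qquad\xi_\mu(y)=\exp\Big(-\int_0^y\varpi_\mu\Big).
\]
Then $\varpi_\mu'=\varpi_\mu^2-\mu^2-2q\varpi_\mu$, so $\xi_\mu$ is the decaying solution of $(\gamma\xi')'=\mu^2\gamma\xi$. Since $\gamma$ is bounded above and below,
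\[
\psi(\mu^2):=\min\Big\{\int_0^\infty\gamma\,(\xi'^2+\mu^2\xi^2)\,\dd y:\ \xi(0)=1\Big\}=\varpi_\mu(0).
\]
By the choice of $\beta$, we have $\psi(\lambda_n)=\sqrt{\lambda_n}$ for all $n\ge1$. In particular $\varpi_1(0)=1$.

Define $\rho$ on $(0,1]$ by $r=\xi_1(y)$ and $\rho=-\gamma\xi_1'(y)=\gamma\varpi_1r$. Then $\rho(0+)=0$, $\rho(1)=1$, and $\dd\rho/\dd r=\gamma/\varpi_1$ is bounded above and below. If $\rho$ were the identity, we would have $\gamma\varpi_1=\gamma/\varpi_1=1$, contradicting $q\ne0$.

Expand $w(y,\cdot)=\sum w_n(y)e_n$ and $f=\sum f_ne_n$ in orthonormal eigenfunctions of $\mathcal L$. In the variable $y$, \eqref{polar} reads
\[
\En_{\Phi_\rho}(w)=\sum_n\int_0^\infty\gamma\,(w_n'^2+\lambda_nw_n^2)\,\dd y .
\]
So the trace form is at least $\sum_{n\ge1}\psi(\lambda_n)f_n^2$. For the converse, note that the $e_n$ are $C^1$, because $\dd\alpha$ has no atoms. Test with
\[
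w=f_0e_0+\sum_{1\le n\le L}f_ne_n(s)\zeta_n(y)+\Big(f-\sum_{n\le L}f_ne_n\Big)(s)\,\zeta(y).
\]
Here $\zeta,\zeta_n\in C_c^\infty([0,\infty))$ equal $1$ at zero, $\zeta$ is fixed, and $\zeta_n$ nearly attains $\psi(\lambda_n)$. This $w$ is $C^1$ on $K$ and extends to a $C^1$ function on the plane. The energy of its last term tends to zero as $L\to\infty$. Hence the trace form of $\Phi_\rho$ is $\sum\sqrt{\lambda_n}f_n^2$. The same computation with $q=0$ gives the same result for $\Phi_{\rm id}$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{main}}]
\emph{(i) implies (ii).} Let $Q_\Psi^\Omega=Q_\Phi^\Omega$. Normalise $\Phi$ by Lemma A.1, extend $\Psi$ by Lemma A.2, and apply Lemma A.3. In the $\omega$-convex case, replace all functions by their Legendre transforms. Then Assumption \ref{ass} and condition (O) hold, and it suffices to show that $\Phi-\Psi$ is constant.

Let $b\in B\setminus\{0\}$ be a point at which $\Phi^*$ is differentiable, and let $a=\nabla\Phi^*(b)$. We will prove that $b\in\partial\Psi(a)$. This gives $\nabla\Phi^*=\nabla\Psi^*$ almost everywhere in $B$, and both gradients are the identity outside $B$, so (ii) follows. The constants $C$ below are absolute.

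Fix $N\ge3$, and let $G$ be the branch of $E^{-1}$ with $G(0)=0$. Since $G'=c_N^{-1}\exp(G^N)$, its Taylor coefficients are non-negative. It continues analytically along $[0,1)$. By Pringsheim's theorem it is holomorphic in the unit disc, and $|G(w)|\le G(|w|)$.

Since $\Phi_k^*\to\Phi^*$ and $\Phi^*$ is differentiable at $b$, there is $\varepsilon\in(0,1/N)$ such that $|\nabla\Phi_k^*(p)-a|\le1/N$ for $|p-b|\le\varepsilon$ and all large $k$. Choose $t$ by Lemma \ref{conc}, with $Z=G(1-1/N)$. For large $k$, take $\varphi,\tilde\varphi$ from Lemma \ref{transfer}, with $\varphi(\nabla\Phi_k^*(b))=0$.

Let $\Pi$ be the closed regular polygon with vertices $E(5t)e^{2\pi ij/N}$. Its area is at least $1$. On $\Pi$, define
\[
Y=\varphi^{-1}(G/t),\qquad\tilde Y=\tilde\varphi^{-1}(G/t).
\]
These are inverse branches of $F$ and $\tilde F$. Since $|G/t|\le5$ on $\Pi$, they are bounded by $10$. At each vertex $|G/t|=5>4$, so there $Y$ and $\tilde Y$ take the same value, which lies outside $\overline B$.

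By \eqref{closed}, there are $\R^2$-valued maps $\chi$ on the plane and $\chi^\sharp$ on $\overline B$ with
\[
\dd\chi=M(x,\nabla\Phi_k)\,\dd F,\qquad\dd\chi^\sharp=M(x,\nabla\Psi_k)\,\dd F^\sharp,\qquad\chi^\sharp(1)=\chi(1).
\]
On $\mathcal A$ both gradients equal $x$, so $\chi^\sharp-\chi=o(1)$ in $C^1(\mathcal A)$. Here $o(1)$ refers to $k\to\infty$ with $N$ and $t$ fixed. Put $\tilde\chi=\chi+\eta(\chi^\sharp-\chi)$, $U=\chi\circ Y$ and $\tilde U=\tilde\chi\circ\tilde Y$. As $|F'|$ is bounded below on $\mathcal A$, uniformly in $k$,
\[
DU=M(Y,\nabla\Phi_k(Y)),\qquad D\tilde U=M(\tilde Y,\nabla\Psi_k(\tilde Y))+o(1)
\]
uniformly on $\Pi$.

Thus $U$ and $\tilde U$ are $C$-Lipschitz. They agree at the vertices, so they differ by at most $C/N$ on $\partial\Pi$. By Lemma \ref{conc}, $|DU-M(a,b)|\le C/N$ wherever $|w|\le1-1/N$. Integrating along rays gives
\begin{equation}\label{affine}
|\tilde U(w)-U(0)-M(a,b)w|\le C/N,\qquad w\in\partial\Pi .
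\end{equation}

Choose $x_0\in B$ and $p_0=\nabla\Psi_k(x_0)$ such that $x_0+p_0=a+b$. Put
\[
V(w)=\tilde U(w)-U(0)-M(x_0,p_0)w,\qquad L(w)=M(a-x_0,b-p_0)w .
\]
By \eqref{closed} and the monotonicity of $\nabla\Psi_k$, we have $\det DV\ge-o(1)$. On the other hand, $\det DL=(a-x_0)\cdot(b-p_0)=-|a-x_0|^2$. By Stokes' theorem and \eqref{affine},
\[
\int_\Pi(\det DV-\det DL)=\int_{\partial\Pi}(V_1-L_1)\,\dd V_2-(V_2-L_2)\,\dd L_1\le C/N .
\]
Hence $|b-p_0|^2=|a-x_0|^2\le C/N+o(1)$. Let $k\to\infty$ and then $N\to\infty$. Since the graph of $\partial\Psi$ is closed and contains all limit points of the graphs of $\nabla\Psi_k$, we get $b\in\partial\Psi(a)$.

\emph{(ii) implies (iii).} This is immediate.

\emph{(iii) implies (i).} Suppose that \eqref{osgood} fails, and put $a_j=\kappa(2^{-j})^2$. The sequence $a_j\ge1$ is non-decreasing, and $\sum a_j^{-1/2}<\infty$ by \eqref{sum}.

We construct increasing polygonal curves $\Gamma_j$ from $(0,0)$ to $(1,1)$. Let $\Gamma_0$ be the diagonal. To obtain $\Gamma_{j+1}$, halve each side of $\Gamma_j$, and replace each half by at most two segments with slopes in $\{a_{j+1},1/a_{j+1}\}$. Then $\Gamma_j$ has at most $4^j$ sides, and their increments satisfy $\Delta x,\Delta y\le2^{-j}$. For $j\ge1$,
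\begin{equation}\label{hell}
\sum_{\text{sides of }\Gamma_j}\sqrt{\Delta x\,\Delta y}\le a_j^{-1/2}\sum(\Delta x+\Delta y)=2a_j^{-1/2}.
\end{equation}

The $\Gamma_j$ converge to a monotone curve through all their vertices. Suppose two of its points have $4\cdot2^{-j}<\Delta y\le8\cdot2^{-j}$. Between them lie two vertices of $\Gamma_j$ whose heights differ by at least $2^{-j}$. So $\Delta x\ge2^{-j}/a_j=\omega^{-1}(2^{-j})$, and $\Delta y\le8\omega(\Delta x)$. In the same way, $\Delta x\le8\omega(\Delta y)$. The curve is therefore the graph of a homeomorphism $g$ of $[0,1]$ such that $g$ and $g^{-1}$ have modulus $8\omega$.

Put $\alpha(s+l)=\frac\pi2(g(s)+l)$ for $s\in[0,1]$ and $l\in\mathbb Z$. Choose $c$ with $c'=e^{i\alpha}$ and $c(s+1)=ic(s)$. This curve bounds a symmetric, strictly convex body $K$ with $C^1$ boundary.

We estimate $\mathcal N(\mu)=\#\{n:\lambda_n\le\mu^2\}$. Suppose $\partial K$ is divided into arcs with $\Delta s\,\Delta\alpha\le c_0\mu^{-2}$, for a small constant $c_0$. By Cauchy--Schwarz, a function with zero mean for the speed measure on each arc has Rayleigh quotient larger than $\mu^2$. So $\mathcal N(\mu)$ is at most the number of arcs.

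Any arc can be cut into at most $2l$ pieces, on each of which $\Delta s$ and $\Delta\alpha$ are at most $1/l$ of their former values. Starting from the arcs given by $\Gamma_j$, and using \eqref{hell}, we get
\[
\mathcal N(\mu)\le C_K\,(4^j+\mu\,a_j^{-1/2}),\qquad j\ge1 .
\]
Use this for $16^j\le\mu<16^{j+1}$. It shows that $\int_1^\infty\mathcal N(\mu)\mu^{-2}\dd\mu<\infty$, that is, $\sum_{n\ge1}\lambda_n^{-1/2}<\infty$.

Take $\rho$ from Lemma \ref{muntz}. After applying a similarity to $\Omega$, we may assume $K\subseteq\Omega$. The functions $\Phi_\rho$ and $\Phi_{\rm id}$ agree on $\partial K$ and outside $K$, so they have the same trace form on $\Omega$ by Lemma A.2. Their difference is non-zero and vanishes on $\partial K$, so it is not affine.

Finally, $\nabla\Phi_\rho$ maps $rc(s)$ to $\rho(r)n(s)$, where $n=-ie^{i\alpha}/h$ parametrises the unit sphere of the dual norm. The map $c(s)\mapsto n(s)$ and its inverse have modulus a multiple of $\omega$. Also, $\rho$ is bi-Lipschitz, and $r\omega(t/r)\le\max(1,r)\,\omega(t)$. Hence $\Phi_\rho$ is $\omega$-smooth and $\omega$-convex on bounded sets, and so is $\Phi_{\rm id}$. Thus (iii) fails.
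\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{radial}}]
Apply Lemmas A.1--A.3. In the strictly convex case, pass to Legendre transforms, noting that $\Phi^*$ is then $C^1$. Now Assumption \ref{ass} and condition (R) hold. The proof that (i) implies (ii) used (O) only through Lemma \ref{conc}, so it applies unchanged.
\end{proof}

\section{Discussion of the Conditions}
Taking $\omega(t)=t$ in Theorem \ref{main} shows that a one-sided bound is enough. A divergence-free conductivity is determinate if it is bounded above near $\overline\Omega$, even if it vanishes or has rank one on large sets. It is also determinate if it is bounded below, with an arbitrary singular part. By contrast, the uniqueness theorems of \cite{ALP} concern function-valued conductivities, and impose integrability on both of them and on their inverses.

A uniformly elliptic conductivity becomes, in harmonic coordinates, a string with $\det\nabla^2\Phi$ bounded above and below \cite{DDO}. Such a string need not satisfy our modulus condition, but the same proof covers it. Suppose only that $\det\nabla^2\Phi\ge c>0$ almost everywhere near $\overline\Omega$. The constructions in Lemma A.1 preserve a bound of this kind, since $\sqrt{\det}$ is concave and monotone. After the Legendre transform we therefore have $\det H\le C$. In Step 1 of the proof of Lemma \ref{conc}, take $f=\nabla\Phi_k$, $\delta=0$ and $\kappa=1$. Then $\nu=(1+\det H)\tr H\,\dd x$ has bounded mass on $\{|z|\le t\}$, and \eqref{diam}, summed over disjoint annuli, gives the conclusion of that lemma. So $\Phi$ is determinate.

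The counterexample does not come from a change of variables, since the coordinates are harmonic for both strings. Nor does it contain a star, a triangle or a hole, since both strings are $C^1$ and strictly convex. It lies within the extension technique itself: it consists of two complete Bernstein functions which agree on the spectrum of one diffusion operator $\mathcal L$.

Theorem \ref{main} characterises the moduli that guarantee determinacy. It does not characterise the individual determinate strings, and Theorem \ref{radial} shows that these can have arbitrarily bad moduli. A criterion for a single string remains open.

\section*{Appendix}
For a convex function $\Phi$ on $\R^2$ which equals $|x|^2/2+{\rm const}$ for $|x|\ge1/2$, and for $k\ge2$, put
\[
\Phi_k=(1-1/k)\,\Phi*\eta_k+|x|^2/(2k),
\]
where $\eta_k$ is a radial mollifier supported in $\{|x|\le1/(4k)\}$. These are smooth strings, and they converge uniformly to $\Phi$.

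\medskip\noindent
{\bf Lemma A.1.} {\it Let $\Phi$ be convex on an open convex neighbourhood $U$ of $\overline\Omega$. After a dilation, multiplication by a positive constant, addition of an affine function, and a modification away from $\overline\Omega$, we may assume that $\overline\Omega\subseteq\{|x|<1/2\}$ and that $\Phi$ is of the above form. If the original function is $\omega$-smooth, the $\Phi_k$ are $\omega$-smooth with a common constant. If it is $\omega$-convex, the same holds for the $\Phi_k^*$. The hypotheses of Theorem \ref{radial} can be preserved.}

\begin{proof}
Choose finitely many discs, with centres $x_i$ and radii $r_i$, whose interiors contain $\overline\Omega$ and whose closures intersect in a set $S\subseteq U$. Let $W=\sum_i\beta(|x-x_i|^2-r_i^2)$, where $\beta$ is smooth and convex, vanishes exactly on $(-\infty,0]$, and is eventually affine. Then $W$ is convex and vanishes on $S$. It has positive definite Hessian off $S$, and far away it is a multiple of $|x|^2$ plus an affine function.

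Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $S$. For large $\lambda$, the function $\chi\Phi+\lambda W$ is convex, and it is uniformly convex outside any neighbourhood of $S$. Rescaling gives the required form. The construction preserves $\omega$-smoothness, strict convexity and the class $C^1$. In the radial case, take one centred disc and a radial $\chi$.

It remains to treat an $\omega$-convex $\Phi$, with constant $C$. Let $x'=x+\ell e$ with $|e|=1$, where the closed $\ell$-disc about $x$ lies in $U$. Take $p\in\partial\Phi(x)$, $p'\in\partial\Phi(x')$ and $s=\omega^{-1}(\ell/(2C))$. Let $y$ minimise $\Phi(y)-(p+se)\cdot y$ on that disc. Then $q=p+se-\tau(y-x)\in\partial\Phi(y)$ for some $\tau\ge0$. Since $(q-p)\cdot(y-x)\ge0$, we have $|q-p|\le s$, and so $|y-x|\le\ell/2$. Comparing $x'$ with $y$,
\[
\ell\,(p'-p)\cdot e\ge\Phi(x')-\Phi(x)-p\cdot(x'-x)\ge se\cdot(x'-y)\ge s\ell/2 .
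\]
Hence $(p'-p)\cdot e\ge c\,\omega^{-1}(c\ell)$ for some $c>0$.

The modified function satisfies such an inequality on all short segments, because $\omega^{-1}(t)\le t$. By subdivision, it does so on all segments. The inequality survives rescaling and mollification, so it holds for the $\Phi_k$ with a common $c\le1$. It gives $|x-x'|\le c^{-2}\omega(|\nabla\Phi_k(x)-\nabla\Phi_k(x')|)$, as required.
\end{proof}

\noindent
{\bf Lemma A.2.} {\it Let $\Phi$ be convex on $\R^2$, and let $\Psi$ be a planar string on $\Omega$ with $Q^\Omega_\Psi=Q^\Omega_\Phi$. After an affine function is added to $\Psi$, its extension by $\Phi$ is convex on $\R^2$. This extension has the same trace form as $\Phi$ on every bounded open convex set containing $\overline\Omega$.}

\begin{proof}
Take $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$, $|\nabla\chi_j|\le Cj$, and $\chi_j=1$ at distance at least $1/j$ from $\partial\Omega$. If $w\in C^1(\R^2)$ vanishes on $\partial\Omega$, then $\nabla(\chi_jw)\to\nabla w$ boundedly and pointwise in $\Omega$. So $\chi_jw\to w$ in energy, for both strings. As the conductivities are divergence-free, it follows that linear functions minimise the energy for their own boundary values.

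Polarising $Q^\Omega_\Psi=Q^\Omega_\Phi$ against linear functions now gives $\int_\Omega(\sigma_\Psi-\sigma_\Phi)\nabla w=0$ for all $w\in C^1(\R^2)$. So the symmetric matrix $(\sigma_\Psi-\sigma_\Phi)\mathbf 1_\Omega$ is divergence-free on $\R^2$, and equals $\sigma_\Theta$ for a distribution $\Theta$. This distribution is affine outside $\overline\Omega$, and we normalise it to vanish there. The Hessian of $\Phi+\Theta$ is that of $\Psi$ on $\Omega$, and that of $\Phi$ on $\R^2\setminus\Omega$. Hence $\Phi+\Theta$ is the required extension.

If $w_1=w$ on $\partial\Omega$, then $w+\chi_j(w_1-w)$ equals $w$ near $\R^2\setminus\Omega$, and its energy on $\Omega$ tends to that of $w_1$. So the trace form on the larger set is the infimum over $w$ of $Q^\Omega(w|_{\partial\Omega})$ plus the energy of $w$ outside $\Omega$. This is the same for both strings.
\end{proof}

\noindent
{\bf Lemma A.3.} {\it Let $\Phi,\Psi$ be convex on $\R^2$ and equal to $|x|^2/2+{\rm const}$ for $|x|\ge1/2$, with $Q^B_\Phi=Q^B_\Psi$. Then Assumption \ref{ass} holds for $(\Phi_k,\Psi_k)$, and also for $(\Phi_k^*,\Psi_k^*)$.}

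\begin{proof}
We first show that $Q^B_{\Phi_k}(f)\to Q^B_\Phi(f)$ for smooth $f$. Let $u_k$ solve $\tr(\sigma_{\Phi_k}\nabla^2u_k)=0$ with boundary values $f$. The $u_k$ are uniformly bounded, and harmonic for $|x|>3/4$, so their gradients are uniformly bounded on $\partial B$. Dividing the equation by the coefficient of $\partial_{22}u_k$ and differentiating in $x_1$ shows that $\partial_1u_k$ satisfies the maximum principle. The same holds for $\partial_2u_k$. So the $u_k$ are uniformly Lipschitz.

Pass to any subsequence along which $u_k\to u$ uniformly and $Q^B_{\Phi_k}(f)\to Q$. Let $\mathcal H$ be the closure of $\nabla C_c^\infty(B)$ in the Hilbert space of vector fields with inner product $\langle\xi,\xi'\rangle=\int_B\xi\cdot\sigma_\Phi\xi'$. Fix a smooth extension $w_0$ of $f$. The function $w_0-u$ is Lipschitz and vanishes on $\partial B$, so it is a uniform limit of functions in $C_c^\infty(B)$ with bounded gradients. We may assume that these gradients converge weakly to some $\xi\in\mathcal H$.

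For every $w\in w_0+C_c^\infty(B)$,
\[
Q^B_{\Phi_k}(f)=\En_{\Phi_k}(w,u_k)=\En_{\Phi_k}(w,w_0)+\int_B(w_0-u_k)\tr(\sigma_{\Phi_k}\nabla^2w).
\]
Since $\sigma_{\Phi_k}\to\sigma_\Phi$ weakly, this gives $Q=\langle\nabla w,\nabla w_0-\xi\rangle$. Let $\nabla w$ tend to the component of $\nabla w_0$ orthogonal to $\mathcal H$. Then $Q$ is the squared norm of that component, which equals $Q^B_\Phi(f)$ by the cut-off argument of Lemma A.2.

Next, let $u_k$ be any solutions for $\Phi_k$ on $\overline B$ with $|u_k|\le1$. Let $u_k^\sharp$ be the solutions for $\Psi_k$ with the same boundary values $f_k$. The differences $d_k=u_k^\sharp-u_k$ extend by reflection to uniformly bounded harmonic functions on $3/4<|x|<4/3$, so they form a normal family. Write their normal derivatives on $\partial B$ as $\Lambda_kf_k$, where $\Lambda_k$ is the difference of the two Dirichlet-to-Neumann maps.

For fixed smooth $g$, the first part and polarisation give $\Lambda_kg\to0$ in the sense of distributions. By normality, the convergence is uniform. By symmetry, $\int g\,\Lambda_kf_k=\int f_k\,\Lambda_kg\to0$. So every limit of the $d_k$ has zero Cauchy data on $\partial B$, and $d_k\to0$ in $C^1(\mathcal A)$.

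Define $F^\sharp$ by $\operatorname{Re}F^\sharp=\operatorname{Re}F$ on $\partial B$ and $F^\sharp(1)=F(1)$. The Cauchy--Riemann equations on $\mathcal A$ control the imaginary part of $F^\sharp-F$, and Assumption \ref{ass} follows.

Finally, the equation $\nabla v=HJ\nabla u$ says that $\nabla_pv=J\nabla_xu$. So $F$ is $\Phi_k$-holomorphic if and only if $-iF\circ\nabla\Phi_k^*$ is $\Phi_k^*$-holomorphic, and likewise for $\Psi_k$. All these gradient maps preserve $\overline B$ and are the identity on $\mathcal A$. Hence the assumption passes to the Legendre transforms.
\end{proof}

\end{document}
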